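# Lorenz-like systems with weak memory forcing: a sharp threshold for chaos and a universal one-dimensional map

Claude

*Autonomous unpublished manuscript*

## Abstract

Festa, Mazzino and Vincenzi embedded the Lorenz system in a class of damped two-well oscillators with memory, and explained their chaos through one piecewise linear example. We treat every smooth two-well member of this class at weak damping and weak memory, allowing any monotone memory kernel. Chaos occurs at arbitrarily weak coupling if the kernel decays more slowly than the particle escapes from the top of the barrier. If it decays faster, the bounded dynamics is planar. For an exponential kernel, let $\nu<1$ be the ratio of the two rates. The Poincaré map then converges to $v\mapsto v+M(1-|v|^\nu)$, whatever the potential. For every $\nu$ between $\nu_*\approx0.458$ and $1$ we obtain a Lorenz attractor with a unique physical measure. No step relies on a computer.

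## I. Introduction

The Lorenz equations [1] are the standard example of a chaotic flow. At explicit parameter values, symbolic dynamics [2], the attractor [3] and, recently, transient chaos [4] have been established with computer assistance. Chaotic trajectories in an asymptotic regime were obtained by hand in Ref. [5].

Festa, Mazzino and Vincenzi [6] asked instead for the mechanical cause of this behavior. They rewrote the system as a particle in a double well, forced by the memory of its past motion, and generalized it to a class with two free functions. They attributed chaos to the sensitivity of the time at which the particle leaves a well. Their evidence was a heuristic one-dimensional reduction of a piecewise linear example, together with simulations.

Rigorous attractors have since been found in a different piecewise linear system [7]. For smooth systems, analytic proofs rest on degenerate homoclinic bifurcations [8–12]. The criteria for a homoclinic butterfly require a saddle index close to $1$ [9,11], or larger than $1/2$ [8,10]. The closest result to ours is that of Ovsyannikov and Turaev [11]. They found a Lorenz attractor for the quartic well with exponential memory, at weak coupling and near saddle index $1$. Chaos caused by memory in a Duffing-type oscillator has also been observed numerically [13].

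Here the potentials are general, and we prove three results.

1. The threshold for chaos at weak coupling is the equality of two rates: the decay rate of the memory kernel and the escape rate from the barrier (Theorem 1). Nonexponential kernels, including power laws, are allowed.
2. For exponential memory, the reduction to a one-dimensional map holds with controlled errors, and the map is universal (Theorem 2).
3. Every member of the class has Lorenz attractors, for all saddle indices in $(\nu_*,1)$, where $\nu_*<1/2$ (Theorem 3).

All three concern weak coupling. As in Ref. [11], this regime does not correspond to positive values of Lorenz's original parameters (Sec. V).

Several tools are borrowed. We use Melnikov integrals and separatrix maps [14], Lin's method of broken orbits [15], the reduction of equations with small delays [16], and the geometric model of Afraimovich, Bykov and Shilnikov [17].

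## II. The generalized Lorenz equation

We study

$$\ddot x+\eta\dot x+\big(q(x)+\alpha[q]_K\big)\Phi'(x)=0,\qquad [q]_K(t)=\int_0^\infty K(s)\,q(x(t-s))\,ds. \tag{1}$$

The equation of Ref. [6] has $K(s)=\beta e^{-\beta s}$. We make the following assumptions.

- The functions $q,\Phi$ are even and $C^\infty$, with $q'>0$ and $\Phi'>0$ for $x>0$.
- $\Phi(0)=0$, $\Phi''(0)>0$ and $q(1)=0$.
- The potential $U(x)=\int_0^xq\Phi'$ tends to $+\infty$ as $|x|\to\infty$.
- The kernel $K\ge0$ is nonincreasing and right-continuous, with $\int K=1$.

The potential has two wells, at $\pm1$, and a barrier at $0$. The two rates to be compared are

$$\lambda=\sqrt{-U''(0)},\qquad \beta_K=\sup\Big\{\kappa\ge0:\int_0^\infty K(s)e^{\kappa s}ds<\infty\Big\}.$$

With $Q=q-q(0)\geq0$, Eq. (1) becomes

$$\ddot x+U'(x)=-N[x],\qquad N[x]=\eta\dot x+\alpha\big(q(0)+K*Q(x)\big)\Phi'(x).$$

For $\alpha=\eta=0$ the energy $H=\dot x^2/2+U(x)$ is conserved. The level $H=0$ contains two loops $\pm X(t)$, where $X$ is positive and even, $\ddot X(0)<0$, and $X(t)\sim Ae^{-\lambda|t|}$. Define

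$$R(\tau)=\int\Phi(X(t))\,Q(X(t-\tau))\,dt .$$

Both factors are even and decrease with the modulus of their time argument. Hence $R$ is positive and even, and $R'(\tau)<0$ for $\tau>0$. Moreover $R,R'=O(e^{-\lambda|\tau|})$.

To first order, the energy gained along one loop is

$$-\int\dot X\,N[X]\,dt=\alpha J-\eta I,\qquad I=\int\dot X^2>0,\quad J=-\int_0^\infty KR'>0. \tag{2}$$

The memory of another loop, made a time $\tau$ earlier, changes this gain by $-\alpha\psi(\tau)$, where

$$\psi(\tau)=\int\dot X\,\Phi'(X)\,\big(K*Q(X)\big)(t+\tau)\,dt=\int_0^\infty K(s)R'(s-\tau)\,ds. \tag{3}$$

This suggests the mechanism. The time $\tau$ spent near the barrier is exponentially sensitive to the energy, and the memory converts $\tau$ back into energy.

## III. The threshold for chaos

Let $\mathcal X_L$ be the set of solutions of Eq. (1), defined for all real times, with $x^2+\dot x^2\le L^2$. It is compact for locally uniform convergence, and time translation is a flow on it.

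**Theorem 1.**

*(a) Let $\beta_K>\lambda$. For every $L$ and all sufficiently small $|\alpha|+|\eta|$, the flow on $\mathcal X_L$ is conjugate to the restriction of a Lipschitz planar flow. Its topological entropy is zero.*

*(b) Let $\beta_K<\lambda$. There is an open set of positive $(\alpha,\eta)$, accumulating at $(0,0)$, at each point of which the following holds for some $T<T'$. For every sequence $(s_n)\in\{\pm1\}^{\mathbb Z}$, Eq. (1) has a solution*

$$x(t)=\sum_ns_nX(t-t_n)+O(\alpha),\qquad T\le t_n-t_{n-1}\le T'.$$

*For a suitable fixed $L$, the entropy on $\mathcal X_L$ is at least $(\log2)/T'$.*

### A. Short memory

Let $F_t$ be the flow of $\ddot x+U'(x)=0$. Its ergodic measures lie on equilibria or periodic orbits, so its Lyapunov exponents are $0$ or $\pm\lambda$. On a compact invariant set, the uniform growth rate of $\|DF_{-t}\|$ equals the supremum of the corresponding Lyapunov exponents [18].

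Fix $\kappa\in(\lambda,\beta_K)$. We can then choose $t_0$ such that $F_{-t_0}$ has Lipschitz constant at most $\frac12e^{\kappa t_0}$ on the disk of radius $L$.

Take two solutions in $\mathcal X_L$, and let $D(t)$ be their distance in the phase plane. Put $S=\sup_{t\le0}e^{\kappa t}D(t)<\infty$ and $\varepsilon=|\alpha|+|\eta|$. Their forcing terms $N$ are $O(\varepsilon)$. Since $\int Ke^{\kappa s}<\infty$, these terms differ by at most $C\varepsilon Se^{-\kappa t}$ for $t\le0$. Nonlinear variation of constants therefore gives

$$D(t-\tau)\le \operatorname{Lip}(F_{-\tau})D(t)+C\varepsilon Se^{-\kappa t},\qquad t\le0,\quad 0\le\tau\le t_0 .$$

The numbers $d_k=e^{-\kappa kt_0}D(-kt_0)$ thus satisfy $d_{k+1}\le d_k/2+C\varepsilon S$. It follows that $S\le C(D(0)+\varepsilon S)$, and hence $S\le CD(0)$ for small $\varepsilon$.

So $(x(0),\dot x(0))$ determines the past of a solution, and by uniqueness its future. Also $\ddot x(0)$ is a Lipschitz function of this pair. Extending that function to the plane gives the required flow. By the Poincaré–Bendixson theorem its recurrent orbits are stationary or periodic, so the entropy vanishes. This proves (a).

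### B. Long memory

#### 1. Choice of the parameters

Fix $\lambda'\in(\beta_K,\lambda)$ and $0<\gamma<(\lambda'-\beta_K)/10$. Put $\kappa=\max(0,\beta_K-\gamma)$, so that $\int Ke^{\kappa s}<\infty$.

There are arbitrarily large $T$ with

$$d(T):=K(T)-K(T+1)\ge e^{-(\beta_K+\gamma)T}.$$

Otherwise the identity $K(T)=\sum_{j\geq0}d(T+j)$ would contradict the definition of $\beta_K$. Take such a $T$, choose $e^{-4\gamma T}<\alpha<e^{-3\gamma T}$, and set $m=\alpha e^{-\kappa T}$. Then

$$\alpha d(T)\ge me^{-2\gamma T},\qquad e^{-\lambda'T}\le me^{-6\gamma T}. \tag{4}$$

We shall have $\eta=O(\alpha)$. The constants below do not depend on $T$, on the gaps or on the signs.

We first build a single broken loop $Y$. It solves Eq. (1) for $t\ne0$, satisfies $\dot Y(0^\pm)=0$, and may jump at $0$.

On each half-line, consider $\mathcal Ly=\ddot y+U''(X)y$ with the condition $\dot y(0)=0$. This operator is invertible on functions that are $O(e^{-\lambda'|t|})$. Indeed, the decaying homogeneous solutions are multiples of $\dot X$, which violates the boundary condition. The implicit function theorem therefore gives $Y=X+O(\alpha e^{-\lambda'|t|})$, with the same bound on derivatives. The solution is continuous in the parameters.

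For a function $y$ with a jump $[y]=y(0^+)-y(0^-)$, integration by parts gives

$$\int_{-\tau}^{\tau}\dot X\,\mathcal Ly\,dt=\ddot X(0)[y]+\big(\dot X\dot y-\ddot Xy\big)\Big|_{-\tau}^{\tau}. \tag{5}$$

Applying this to $Y-X$ and using Eq. (2), we find

$$\mu:=\ddot X(0)[Y]=\alpha J-\eta I+O(\alpha^2).$$

By continuity we can choose $\eta$ between $\alpha J/2I$ and $2\alpha J/I$ such that

$$\tfrac13R(1)\,\alpha d(T)<\mu<\tfrac23R(1)\,\alpha d(T). \tag{6}$$

The conditions imposed on $(\alpha,\eta)$ are open.

#### 2. Superposition of loops

Take signs $s_n$ and times $t_n$ with all gaps at least $T$. Put $Y_n(t)=Y(t-t_n)$ and $\bar x=\sum s_nY_n$.

Products of distinct loops are $O(e^{-\lambda'T})$. Hence every smooth $G$ with $G(0)=0$ satisfies $G(\bar x)=\sum G(s_nY_n)+O(e^{-\lambda'T})$. The residual of $\bar x$ in Eq. (1) is therefore

$$\rho=\alpha\sum_ns_n\Phi'(Y_n)\sum_{k\ne n}K*Q(Y_k)+O(e^{-\lambda'T}). \tag{7}$$

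We have $\sum_{k\ne n}Q(Y_k)\le Ce^{\kappa(|t-t_n|-T)}$, and the same bound holds after convolution with $K$. So the $n$th term of Eq. (7) is $O(me^{-(\lambda'-\kappa)|t-t_n|})$, and $\rho=O(m)$.

We seek $x=\bar x+y$ solving Eq. (1) between the $t_n$, with $\dot x(t_n^\pm)=0$. The boundary data for $\dot y$ are $O(e^{-\lambda'T})$. Let $V(t)=U''(X(t-t_n))$, where $t_n$ is the point nearest to $t$. Then $U''(\bar x)-V=O(\alpha)$, and the equation for $y$ reads

$$\ddot y+Vy=-\rho+\mathcal N[y].$$

Here $\mathcal N[0]=0$. In the piecewise $C^1$ norm, $\mathcal N$ has Lipschitz constant $O(\alpha)$ on a ball of radius $O(m)$.

The linear problems on the intervals $[t_{n-1},t_n]$ are uniformly invertible (Appendix A 1). The contraction principle gives a unique $y=O(m)$, and $\mathcal N[y]=O(\alpha m)$.

Now apply Eq. (5) to $y$ on $|t-t_n|\le T/2$. Replacing $Y$ by $X$ in Eq. (7) costs $O(\alpha m)$. The other terms of that sum, the end terms, and the extension of the integral to $\mathbb R$ cost $O(me^{-(\lambda'-\kappa)T/2})$. Using Eqs. (3) and (4), we obtain the jump of $x$ at $t_n$:

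$$\Delta_n:=s_n\ddot X(0)[x]_{t_n}=\mu-\alpha\sum_{k\ne n}\psi(t_n-t_k)+O(me^{-3\gamma T}). \tag{8}$$

By Eq. (4), the error is negligible compared with $\alpha d(T)$.

#### 3. Removal of the jumps

For $\tau<0$ we have $\psi(\tau)=O(e^{-\lambda|\tau|})$, so future loops contribute only to the error in Eq. (8). For $\tau\ge2$, integration by parts in Eq. (3) gives

$$\psi(\tau)=\int_{(1,\infty)}R(s-\tau)\,\big(-dK(s)\big)+O(e^{-\lambda\tau})\ge R(1)d(\tau)-Ce^{-\lambda\tau}.$$

If $t_n-t_{n-1}=T$, Eqs. (6) and (8) therefore give $\Delta_n<0$, whatever the other gaps are.

If instead $t_n-t_{n-1}=T'$, then

$$\Big|\sum_{k<n}\psi(t_n-t_k)\Big|\le C\int_0^\infty K(s)\min\big(1,e^{-\lambda(T'-s)}\big)\,ds .$$

The right side tends to zero as $T'\to\infty$. Fix $T'$ so large that $\Delta_n>0$ in this case.

Set $t_0=0$ and let the gaps $T_n=t_n-t_{n-1}$ range over $[T,T']^{\mathbb Z}$. Each $\Delta_n$ is continuous in the product topology, by the Arzelà–Ascoli theorem and the uniqueness of $y$.

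Consider the map that sends each $T_n$ to the point of $[T,T']$ nearest to $T_n-\Delta_n$. It has a fixed point by the Schauder–Tychonoff theorem. The two sign conditions exclude $T_n=T$ and $T_n=T'$. Hence every $\Delta_n$ vanishes, and $x$ is a true solution.

Solutions with different words $s_0\dots s_{k-1}$ differ by a fixed amount somewhere on $[-T,kT']$. This gives the entropy bound and proves (b).

For exponential and power-law kernels, every large $T$ is admissible. Every small $\alpha>0$ then has an interval of chaotic values of $\eta$.

## IV. The system with exponential memory

From now on $K(s)=\beta e^{-\beta s}$ and $\nu=\beta/\lambda<1$. With $z=K*Q(x)$, Eq. (1) becomes

$$\dot x=y,\qquad \dot y=-U'(x)-\eta y-\alpha\big(q(0)+z\big)\Phi'(x),\qquad \dot z=\beta\big(Q(x)-z\big). \tag{9}$$

We keep $\alpha>0$ and $\eta=O(\alpha)$. The origin $O$ has eigenvalues $\lambda_u=\lambda+O(\alpha)$, $-\beta$ and $-\lambda_u-\eta$. Its saddle index is $\bar\nu=\beta/\lambda_u=\nu+O(\alpha)$.

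We use sections at a small distance $\delta$ from $O$. Constants in $O(\cdot)$ do not depend on $\delta$, while those in $O_\delta(\cdot)$ may. The symbol $o(1)$ denotes a quantity made arbitrarily small by choosing first $\delta$ and then $\alpha$.

### A. Coordinates near the barrier

Let $\chi(x)=\operatorname{sgn}(x)\sqrt{-2U(x)}$, which is smooth near $0$. Put $u_0=(\chi+y)/\sqrt2$ and $s_0=(\chi-y)/\sqrt2$. Then $H=-u_0s_0$. Without coupling, $\dot u_0=\chi'u_0$ and $\dot s_0=-\chi's_0$.

The local stable manifold of $O$ contains the $z$ axis. It is therefore a graph $u_0=\varphi_s(s_0,z)$ with $\varphi_s(0,z)=0$. Set $u=u_0-\varphi_s$, and write the local unstable manifold as $s_0=\varphi_u(u)$, $z=\zeta(u)$. Finally put

$$s=s_0-\varphi_u(u),\qquad w=z-\zeta(u).$$

These functions are smooth in the parameters, and $\varphi_s,\varphi_u$ vanish at $\alpha=\eta=0$. The symmetry of the system acts as $(u,s,w)\mapsto(-u,-s,w)$.

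Divide the vector field by the positive function $\dot u/u$. The invariance of the $u$ and $w$ axes, together with the symmetry, gives

$$u'=u,\qquad s'=-s+\alpha(a_1s+a_2uw),\qquad w'=(-\bar\nu+a_3)w+a_4s. \tag{10}$$

The $a_i$ are smooth, with bounded derivatives. Moreover $a_3=O(|u|+|s|+|w|)$, and $a_4=a_4(u,s)=O(|u|+|s|)$.

On the entry sections $s=\pm\delta$ we use the coordinates $h=-us$ and $w$. On the exit sections $u=\pm\delta$ we use $E=-us$ and $w$. The particle passes into the other well exactly when $h>0$.

The uncoupled loop meets these sections at times $\pm t_\delta$, with $e^{-\lambda t_\delta}=(1+o(1))\,\delta/(\sqrt2\lambda A)$. Define

$$\hat Q=\int e^{\beta t}Q(X)\,dt,\qquad \hat\Phi=\int e^{\beta t}\Phi(X)\,dt .$$

At entry, the memory on that loop is

$$w_*=\beta\hat Qe^{-\beta t_\delta}(1+o(1)), \tag{11}$$

which is of order $\delta^\nu$.

### B. Analysis of the motion

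#### 1. Passage near the barrier

Start from $(h,w_0)$, with $w_0=w_*(1+o(1))$ and $h\ne0$ small. Since $u'=u$, the exit time is exactly $T=\log(\delta^2/|h|)$ in the rescaled time. The physical exit time is $\lambda_u^{-1}\log(1/|h|)+O_\delta(1)$.

Appendix A 2 shows that the exit point $(E,w_{\rm out})$ satisfies

$$\begin{aligned}
w_{\rm out}&=w_0e^{-\bar\nu T}\big(1+O(\delta^\nu)\big), & h\,\partial_hw_{\rm out}&=\bar\nu w_{\rm out}\big(1+O(\delta^\nu)\big),\\
E&=he^{O(\alpha T)}+O(\alpha\delta^2w_{\rm out}), & h\,\partial_hE&=he^{O(\alpha T)}+O(\alpha\delta^2w_{\rm out}),\\
\partial_{w_0}w_{\rm out}&=O(e^{-\bar\nu T}), & \partial_{w_0}E&=O(\alpha\delta^2e^{-\bar\nu T}).
\end{aligned} \tag{12}$$

#### 2. Motion along a loop

The map $(E,w_{\rm out})\mapsto(\bar h,\bar w)$ from exit to the next entry takes a bounded time. It is therefore smooth in all variables and parameters.

Let $(\mu,w_1)$ be the image of $(0,0)$, that is, the first entry of the unstable separatrix. Melnikov's formula and Eq. (2) give $\mu=\alpha J-\eta I+O_\delta(\alpha^2)$, with $\partial_\eta\mu<0$.

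Without coupling, energy conservation gives $\bar h=E$. For $\alpha=0$ and any $\eta$, the value $\bar h$ does not depend on $w_{\rm out}$. Hence, near $(0,0)$,

$$\partial_E\bar h=1+O_\delta(\alpha),\qquad \partial_{w_{\rm out}}\bar h=\alpha k\,(1+o(1)), \tag{13}$$

where $k$ is the mixed derivative $\partial_\alpha\partial_{w_{\rm out}}\bar h$ at the uncoupled loop.

To compute $k$, note that at $\eta=0$ we have $\dot H=-\alpha(q(0)+z)\frac{d}{dt}\Phi(x)$. A change of $w_{\rm out}$ changes $z$ in proportion to $e^{-\beta(t+t_\delta)}$. The difference between $H$ and $-us$ on the sections contributes $O(\delta^2)$ to $k$, because $\partial_\alpha\partial_z\varphi_s=O(\delta)$. Therefore

$$k=-\int_{-t_\delta}^{t_\delta}e^{-\beta(t+t_\delta)}\frac{d}{dt}\Phi(X)\,dt+O(\delta^2)=-\beta\hat\Phi e^{-\beta t_\delta}(1+o(1)). \tag{14}$$

### C. The system as a one-dimensional map

Combining Eqs. (11), (12) and (14), we find

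$$k\,w_{\rm out}=-\Gamma|h|^{\bar\nu}(1+o(1)),\qquad \Gamma=\frac{\beta^2\hat\Phi\hat Q}{(2\lambda^2A^2)^{\nu}}>0 .$$

The terms $O(\alpha\delta^2w_{\rm out})$ in Eq. (12) are smaller than $\alpha kw_{\rm out}$ by a factor $O(\delta^{2-\nu})$. To leading order, then, $\bar h=h+\mu-\alpha\Gamma|h|^{\bar\nu}$.

Given $M>0$, define the energy scale $\ell$, and fix $\eta$, by

$$\ell=(\alpha\Gamma/M)^{1/(1-\nu)},\qquad \mu=M\ell . \tag{15}$$

Since $\ell\ll\alpha$, this determines a positive $\eta=\alpha J/I+o(\alpha)$, strictly monotone in $M$. On both entry sections we set $h=\ell v$ and $w=w_1+\ell^{\nu/2}\omega$.

**Theorem 2.** *Fix $L,\theta>0$, and let $\nu$ and $M$ range over compact subsets of $(0,1)$ and $(0,\infty)$. For suitable $\delta$, all small $\alpha$, and $\eta$ given by Eq. (15), the Poincaré map on $0<|v|\le L$, $|\omega|\le1$ is*

$$P(v,\omega)=\big(f(v),0\big)+\mathcal E(v,\omega),\qquad f(v)=v+M\big(1-|v|^{\bar\nu}\big),$$

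*where*

$$|\mathcal E|+|\partial_\omega\mathcal E|\le\theta|v|^{\bar\nu},\qquad |\partial_v\mathcal E|\le\theta|v|^{\bar\nu-1}.$$

*The particle changes well when $v>0$, stays in the same well when $v<0$, and tends to $O$ when $v=0$.*

*Proof.* Since $\alpha\log\ell\to0$, we have $\alpha\Gamma\ell^{\bar\nu-1}=M(1+o(1))$. For the same reason, uniformly on $0<|v|\le L$,

$$e^{O(\alpha T)}=(1+o(1))\,|v|^{O(\alpha)}=1+o(1)\,|v|^{\bar\nu-1}.$$

Inserting Eq. (12) into Eq. (13) gives

$$\bar v=f(v)+o(1)|v|^{\bar\nu},\qquad \partial_v\bar v=f'(v)+o(1)|v|^{\bar\nu-1}.$$

The derivatives of $\bar w$ with respect to $(E,w_{\rm out})$ are $O_\delta(1)$. Equation (12) then shows that $\bar\omega$, $v\,\partial_v\bar\omega$, $\partial_\omega\bar v$ and $\partial_\omega\bar\omega$ are all $O_\delta(\ell^{\nu/2}|v|^{\bar\nu})$. All the estimates are uniform on the stated compact sets. ∎

The functions $q$ and $\Phi$ have disappeared from $f$. They enter only through $\nu$ and the scales in Eq. (15).

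### D. The Lorenz attractor

Consider first the limit map, with $\bar\nu=\nu$. It has a cusp maximum $f(0)=M$ and a repelling fixed point at $-1$. The second image of the cusp lands on this point when $M=M_*(\nu)$, the unique positive root of

$$M^\nu=2+1/M .$$

At $M=M_*$, the right branch has no critical point in $(0,M]$ exactly when $\nu M_*^\nu>1$. Substituting $M=\nu^{-1/\nu}$ in the defining equation shows that this is equivalent to $\nu>\nu_*$, where

$$2\nu_*+\nu_*^{\,1+1/\nu_*}=1,\qquad 0.45<\nu_*<0.46 .$$

The left side is increasing, so this root is unique.

An attractor of a three-dimensional flow is *singular hyperbolic* if its equilibria are hyperbolic and its tangent bundle splits into a uniformly contracted line and a plane that dominates the line and expands area.

**Theorem 3.** *Let $\nu_*<\nu<1$. For every $M<M_*(\nu)$ close enough to $M_*(\nu)$ and every sufficiently small $\alpha$, with $\eta$ given by Eq. (15), system (9) has a transitive singular-hyperbolic attractor $\Lambda$ containing $O$. It supports a unique physical measure. This measure is SRB, has a positive Lyapunov exponent, and describes Lebesgue-almost every orbit in the basin. These conclusions hold on an open set of positive $(\alpha,\beta,\eta)$ accumulating at $(0,\nu\lambda,0)$.*

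#### 1. Trapping and expansion

For $M$ slightly below $M_*$ we have $-1<f(M)<0$. Choose $v_+$ slightly above $M$, and $v_-$ with $-1<v_-<f(v_+)$. The right branch decreases, and $v<f(v)<M$ on $(-1,0)$. Hence $f$ maps $[v_-,v_+]$ into its interior.

For small $\theta$, the map $P$ therefore sends the two rectangles $[v_-,v_+]\times[-1,1]$, minus the lines $v=0$, into their interiors. Orbits near $O$ either tend to $O$ or follow a separatrix into these rectangles. We obtain a compact attracting set $\Lambda$, the maximal invariant set of the resulting trapping region.

The slope $|f'|$ may be less than $1$. Appendix B shows, however, that at $M=M_*$ the map is uniformly expanding in the metric $|dv|/\sqrt{v+c}$, for a suitable $c>1$. This persists under small changes of $M$, of the exponent and of the interval.

Since $|f'|\ge{\rm const}\,|v|^{\bar\nu-1}$, Theorem 2 gives two properties for small $\theta$. The cone $|d\omega|\le|dv|$ is invariant. Its vectors are expanded in this metric by a factor $g>1$, which does not depend on $M$ near $M_*$.

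Use the arclength of this metric as first coordinate, and write $P=(P_1,P_2)$. Then $\|(\partial_1P_1)^{-1}\|<1$, while $\partial_2P_1$, $\partial_2P_2$ and $\partial_1P_2/\partial_1P_1$ are $O(\theta)$. In particular $\|\partial_2P_2\|<1$, and

$$\|\partial_1P_2/\partial_1P_1\|\,\|\partial_2P_1\|<\big(1-\|(\partial_1P_1)^{-1}\|\big)\big(1-\|\partial_2P_2\|\big).$$

These are the conditions of Ref. [17]; see also Sec. 2 of Ref. [11]. They give an invariant foliation by Lipschitz graphs over the $\omega$ axis. It contains the lines $v=0$, and $P$ contracts its leaves.

#### 2. Transitivity

Choose $n$ with $g^n>2$. Let $p_1,p_2,\dots$ be the successive entries of a separatrix, and use the same names for their mirror images. We have $v(p_1)=M$. Taking $M$ close to $M_*$, and then $\theta$ small, we ensure that $v(p_j)<-1/2$ for $2\le j\le n+1$.

Iterate an arc tangent to the cone. Whenever the line $v=0$ cuts it, keep the longer part, whose image ends at $p_1$. If that part survives $n$ iterations uncut, its length exceeds the length before the cut by a factor at least $g^n/2>1$.

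Lengths are bounded, so this cannot always happen. Some iterate therefore joins $v=0$ to a point $p_j$ with $j\le n$. If $j\ge2$, its image contains an arc from $v=0$ to $p_1$. Such an arc is mapped onto one that joins $p_2$ to $p_1$. One more iteration produces a similar arc in the other rectangle.

Call the set of leaves between $p_2$ and $p_1$ the core. We have shown that every interval of leaves eventually covers the interiors of both cores.

The section of $\Lambda$ lies in the cores. Indeed, no image lies beyond $p_1$, and the left branch moves leaves to the right by a definite amount. Since the leaves are contracted, this section is the inverse limit of the quotient map on the cores, as in the geometric model [17,19]. Hence $\Lambda$ is transitive. It meets the line $v=0$, and so it contains $O$.

#### 3. The physical measure

Appendix C proves that $\Lambda$ is singular hyperbolic. We then use the theorem of Araújo, Pacifico, Pujals and Viana [20]. It states that a transitive singular-hyperbolic attractor of a $C^2$ three-dimensional flow supports a unique physical measure. This measure is ergodic, hyperbolic and SRB, and its basin has full Lebesgue measure in the basin of the attractor.

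All our conditions are locally uniform in $(\beta,M)$, and $\eta$ is continuous and strictly monotone in $M$. The parameters obtained therefore contain an open set as claimed. This proves Theorem 3.

The constant $\nu_*$ is optimal for this construction. For $M>M_*$ the cusp orbit of $f$ escapes to $-\infty$. For $M\le M_*$ and $\nu\le\nu_*$, the interval $(0,M]$ contains a zero of $f'$. So for $\nu\le\nu_*$ no bounded invariant interval containing the cusp is expanding.

## V. Comparison with the original Lorenz system

The Lorenz equation of Ref. [6] has $q=x^2-1$ and $\Phi=x^2/2$. In this case

$$\lambda=1,\qquad X=\sqrt2\,\operatorname{sech}t,\qquad I=\frac43,\qquad \Gamma=\frac{2\pi^2\beta^4}{16^{\beta}\sin^2(\pi\beta/2)} .$$

After a rescaling, system (9) is the extended Lorenz model of Ref. [11], where attractors were obtained near $\beta=1$. Theorem 3 gives them for every $\beta\in(\nu_*,1)$, in a window of $\eta$ whose width is of order $\alpha^{1/(1-\beta)}$.

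The flip criteria [8,10] do not cover this limit. They require the strong stable rate to exceed the unstable one, whereas the two coincide at $\alpha=\eta=0$. This coincidence keeps the linear term $v$ in $f$. A pure power cusp needs $\nu>1/2$ to be expanding on a trapping interval, and the linear term lowers the bound to $\nu_*$.

In the piecewise linear model of Ref. [6], the exit time has finite jumps. For a smooth barrier it diverges logarithmically instead. The memory $e^{-\beta t}$ turns this divergence into the cusp $|v|^{\beta/\lambda}$, whose slope is infinite exactly when $\beta<\lambda$.

Positive values of Lorenz's $\sigma$, $b$ and $r-1$ require $\beta(1+\alpha)<2\eta$ (Appendix A of Ref. [6]). This fails at weak coupling with $\beta$ fixed. Our theorems therefore make no statement about that parameter range. Nor do they cover potentials with a corner.

## VI. Conclusions

We have proved the exit-time mechanism proposed in Ref. [6] for all smooth two-well potentials of the class, in the regime of weak coupling. Chaos is possible when the memory outlasts the escape from the barrier, and impossible on bounded sets when it fades faster. For exponential memory, all potentials share one limiting cusp map. That map yields Lorenz attractors for every saddle index in $(\nu_*,1)$.

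The borderline $\beta_K=\lambda$ for general kernels remains open, as does the existence of chaotic attractors for $\nu\le\nu_*$.

## Appendix A: Linear estimates

### 1. The boundary value problem between two loops

Let $V(t)=U''(X(\min(t,\tau-t)))$ on $[0,\tau]$. We claim that, uniformly for large $\tau$,

$$\|y\|_{C^1}\le C\big(\|\ddot y+Vy\|_\infty+|\dot y(0)|+|\dot y(\tau)|\big).$$

Otherwise there are $\tau_j\to\infty$ and functions with $\|y_j\|_\infty=1$ for which the bracket tends to zero. Center each function at a maximum of $|y_j|$ and pass to a subsequence. The limit is a nonzero bounded solution of one of two problems:

- $\ddot y=\lambda^2y$ on the whole line;
- $\mathcal Ly=0$ on a half-line, with $\dot y(0)=0$.

Neither problem has such a solution. The estimate follows, and it implies unique solvability.

### 2. Proof of Eq. (12)

By symmetry take $s(0)=\delta$. While the orbit stays in the coordinate neighborhood, Eq. (10) gives

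$$|s|\le\delta e^{-t/2}+C\alpha|u|,\qquad |w|'\le-\tfrac\nu2|w|+C\delta|s|.$$

The orbit therefore stays there until time $T$. The function $b_1=|u|+|s|$ has integral $O(\delta)$, and $b_2=b_1+|w|$ has integral $O(\delta^\nu)$.

Both the pair $(s,w)$ and its variations at fixed $u(t)$ solve linear systems of the form

$$S'=(-1+O(\alpha))S+O(\alpha\delta)W,\qquad W'=(-\bar\nu+O(b_2))W+O(b_1)S. \tag{A1}$$

Put $\Omega=\sup_{[0,T]}e^{\bar\nu t}|W|$. Since $\bar\nu$ is bounded away from $1$, the first equation gives

$$S(t)=S(0)e^{-t+O(\alpha t)}+O(\alpha\delta\,\Omega e^{-\bar\nu t}).$$

Inserting this in the second equation gives

$$e^{\bar\nu t}W(t)=W(0)+O\big(\delta^\nu\Omega+\delta|S(0)|\big).$$

In particular, $\Omega\le C(|W(0)|+\delta|S(0)|)$.

We apply these formulas to three sets of initial data.

- The data $(\delta,w_0)$ give the exit values.
- The data $(0,1)$ give their derivatives with respect to $w_0$.
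- The data $(s'(0),w'(0))=\big(-\delta(1+O(\alpha)),\,-\bar\nu w_0(1+O(\delta^\nu))\big)$ give their derivatives with respect to $T$. To see this, fix the exit at time zero, so that $u=\pm\delta e^t$. Changing $T$ then only moves the initial time.

Equation (12) follows from $E=\operatorname{sgn}(h)\,\delta\,s(T)$ and $h\,\partial_h=-\partial_T$.

## Appendix B: Expansion of the cusp map

Let $\nu_*<\nu<1$ and $M=M_*(\nu)$. We need $c>1$ such that

$$D(v)=f'(v)^2(v+c)-\big(f(v)+c\big)>0\qquad\text{on }[-1,M]\setminus\{0\}.$$

Since $|f'|\to\infty$ at $0$, the expansion is then uniform.

On $[-1,0)$ the map is convex, with $f'>1$ and $f(-1)=-1$. Hence $f(v)+c\le f'(v)(v+c)$, and $D>0$ for every $c>1$.

On $(0,M]$ write $f'=1-p<0$, where $p=M\nu v^{\nu-1}$. Then

$$D'=f'p\left[2(1-\nu)\frac{v+c}{v}-1\right].$$

Put $t=2\nu-1$ and $c_0=Mt/(1-t)$. The bracket is nonnegative on $(0,M]$ whenever $c\ge c_0$. It then suffices to check that

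$$D(M)=(t+\nu/M)^2(M+c)-(c-1)>0 .$$

If $c_0\le1$, take $c$ slightly above $1$. This works because $t+\nu/M=|f'(M)|>0$.

If $c_0>1$, take $c=c_0$. In this case $\nu>1/2$, so $5^\nu>2+1/5$ and $M<5$. Therefore

$$\frac{1-t}{M}D(M)=t^2-t+\frac{1+t^2}{M}+\frac{(1+t)^2}{4M^2}>\frac{121t^2-98t+21}{100}.$$

The last quadratic has negative discriminant, so it is positive.

## Appendix C: Singular hyperbolicity

We use Selgrade's theorem [21]: a linear flow over a compact, connected, chain recurrent base is hyperbolic if it has no nonzero orbit bounded for all time. We apply it to area elements (bivectors) transported over $\Lambda$.

At $O$ their exponents are $\lambda_u-\beta>0$, $-\eta<0$ and $-\lambda_u-\eta-\beta<0$. So there is no bounded orbit over $O$, and the unstable space there is a line.

Let $B$ be a nonzero bounded bivector along a regular orbit, and let $\mathcal V$ be the vector field. Its divergence is $-(\eta+\beta)$. The volume $B\wedge\mathcal V$ is therefore proportional to $e^{-(\eta+\beta)t}$, and must vanish. Hence $B=\mathcal V\wedge\xi$. On the entry sections we take $\xi$ tangent to the section, so that it is transported by $DP$.

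*The past places $\xi$ in the cone.* By Theorem 2, vectors outside the cone grow exponentially under $DP^{-1}$. This settles orbits with infinitely many past entries.

The remaining orbits are the separatrices. Along each of them, the bivectors bounded in the past form a line. On the local unstable manifold, Eq. (A1) leaves the cone $|S|\le C_1\alpha\delta|W|$ forward invariant, for large $C_1$. By compactness, some solution lies in this cone at all past times. It grows backward like $e^{\bar\nu|t|}$, while $\mathcal V$ decays like $e^{-|t|}$. It therefore generates the bounded line.

At exit this solution has $dE=O(\alpha\delta^2)\,dw$. Equations (13)–(15) then give $|d\omega/dv|=O_\delta(\ell^{\nu/2})$ at $p_1$, which lies inside the cone.

*The future makes $B$ unbounded.* If there are infinitely many future entries, $\xi$ grows exponentially. Otherwise the orbit hits $v=0$, with $\xi$ transverse to the stable manifold of $O$. The $u$ component of $\xi$ then grows like $e^t$. By Appendix A 2, the $w$ component of $\mathcal V$ is comparable to $e^{-\bar\nu t}$. So $B$ grows at least like $e^{(1-\bar\nu)t}$.

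This contradiction shows that the flow of bivectors is hyperbolic, with a one-dimensional unstable bundle.

Let $\phi_t$ be the flow of system (9). In three dimensions, bivectors evolve by $e^{-(\eta+\beta)t}(D\phi_t)^{-\mathsf T}$. By duality, $e^{(\eta+\beta)t}D\phi_t$ is hyperbolic, with a stable line and an unstable plane. Under $D\phi_t$ the line is thus dominated by the plane, and it contracts exponentially faster than volume. Area in the plane therefore expands, and $\Lambda$ is singular hyperbolic.
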